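\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{mt}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\intR}{\int_{-\infty}^{\infty}}

\begin{document}

\title[A short proof of uniform stationary phase]
{A short proof of stationary phase with uniformity in parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stationary phase theorem of
K{\i}ral, Petrow and Young. The integrand has an explicit approximate
antiderivative, and the main term is the jump of this antiderivative at the
stationary point.
\end{abstract}

\maketitle

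\section{Introduction}

The summation formulas of analytic number theory produce oscillatory integrals,
often in several variables and with several parameters. A well-known instance
is the triple integral in the work of Conrey and Iwaniec \cite{CI} on the cubic
moment. To evaluate such an integral one variable at a time, one needs to know
that
\[
I=\int_{\R} w(t_1,\dots,t_d)\,e^{i\phi(t_1,\dots,t_d)}\,dt_1
\]
is, up to a negligible error, an explicit oscillating factor times a function
of $t_2,\dots,t_d$ that is as regular as $w$. This is the Main Theorem of
K{\i}ral, Petrow and Young \cite{KPY}; for applications see \cite{DZ},
\cite{KY}, \cite{PY}. In this note we prove it using only calculus.

We first recall the existing arguments. The proof in \cite{KPY} starts from the
one-variable expansion of Blomer, Khan and Young \cite[Proposition 8.2]{BKY}.
That expansion is obtained by cutting out a short interval around the
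stationary point, discarding the rest by a non-stationary phase lemma, and
applying Fourier inversion. The main term is then differentiated by means of
formulas for the higher derivatives of quotients, composites and implicit
functions.

The textbooks suggest two shorter routes. One can make the phase quadratic by
the Morse lemma, follow the parameters through the substitution, and analyze a
Fresnel integral; see \cite[Ch.~VIII, Proposition 3]{Stein}, and
\cite[Appendix B]{GHHL} for a recent version with a parameter. Or one can
subtract the critical value from the phase, differentiate under the integral
sign, and estimate the resulting integrals near and away from the stationary
point, as in \cite[Theorem 1.1.1]{Sogge}; Qi \cite[Lemma B.3]{Qi} records a
version of that theorem for inert weights. See also
\cite[Theorems 7.7.5 and 7.7.6]{Hormander}. These arguments use the phase on an
interval around the stationary point. In the Main Theorem, however, the phase
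is controlled only on the support of $w$, and the stationary point may leave
the support as the parameters vary, so some further care is required.

Here we write down an approximate antiderivative of $we^{i\phi}$ whose value at
a point depends only on the derivatives of $w$ and $\phi$ at that same point.
It jumps at the stationary point, and the fundamental theorem of calculus gives
the whole expansion at once. The only integral to be estimated is that of a
polynomial against a real Gaussian. There is no cutoff, non-stationary phase
lemma, Morse lemma or Fourier transform, and the position of the stationary
point plays no role in the estimate. The parameters are then handled by the
first-order chain rule.

The ingredients are classical. The closest argument known to us is that of
Erd\'elyi \cite[\S\S2.8--2.9]{Erdelyi} (see \cite{AD} for a detailed account).
After a cutoff and a substitution that turns the phase into a power, he
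integrates by parts against primitives given by integrals along complex rays.
We use the same rays, but apply them to the quadratic Taylor polynomial of the
phase at the moving point, which makes the substitution unnecessary. The
correction terms that this requires amount to a finite almost analytic
extension, a device used for stationary phase by Melin and Sj\"ostrand
\cite{MS}. Dieng, McLaughlin and Miller \cite[\S2]{DMM} likewise avoid cutoffs,
for a quadratic phase, by a non-analytic extension and Stokes' theorem. The
general plan of reducing an integral to the contributions of a few points was
developed by van der Corput \cite{vdC}. We have not compared our formulas with
his, and claim no priority for the one-variable identity. Our contribution is
the resulting proof of the uniform theorem.

Section \ref{sec:inert} recalls inert functions, and Section \ref{sec:statement}
states the theorem. Section \ref{sec:example} illustrates the method on a
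quadratic phase. The proof is in Section \ref{sec:proof}, and relies on none of
the works cited above.

\section{Inert functions}\label{sec:inert}

\subsection{Basic definition}
All functions and parameters may depend on an index $T$ in a set $\cF$. In
particular, we are given numbers $X=X_T\ge1$. The following notion is taken
from \cite{KPY}.

\begin{definition}
Let $w_T$, $T\in\cF$, be smooth functions, each supported on a product of
dyadic intervals in $\R_{>0}^d$. They form an \emph{$X$-inert} family if for
every multi-index $\alpha$ there is a constant $C(\alpha)$ such that
\[
|x^\alpha\,\partial^\alpha w_T(x)|\le C(\alpha)X_T^{|\alpha|}
\qquad\text{for all $T$ and $x$.}
\]
\end{definition}

{\bf Convention.} We usually omit $T$. We write $C_\cF$ for the constants
$C(\alpha)$ together with the implied constants in the hypotheses of the Main
Theorem. Implied constants may depend on $C_\cF$, on $d$, and on any subscripts
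shown, but never on $T$ or on the variables.

\subsection{Examples}
A sum of two $X$-inert families supported in the same boxes is $X$-inert. We
need three other immediate consequences of the definition.

\begin{example}[Dilation]\label{ex:dilation}
Rescaling the variables by positive factors does not change the constants
$C(\alpha)$. We may therefore arrange that all supports lie in one compact
subset of $\R_{>0}^d$. Inertness then says that
$\partial^\alpha w\ll_\alpha X^{|\alpha|}$. The next two examples assume this
normalization.
\end{example}

\begin{example}[Derivatives]\label{ex:derivatives}
If $w$ is $X$-inert, then so is $X^{-1}\partial_jw$.
\end{example}

\begin{example}[Products]\label{ex:products}
Let $w$ be $X$-inert. If $g$ is smooth near the support of $w$, and
$\partial^\alpha g\ll_\alpha1$ on that support for all $\alpha$, then $gw$ is
$X$-inert by the product rule. Here and below, such a product is defined to be
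zero off the support of $w$.
\end{example}

\section{Stationary phase}\label{sec:statement}

A prime denotes differentiation in the first variable.

\begin{mt}[K{\i}ral--Petrow--Young]
Let $w_T(t_1,\dots,t_d)$ be an $X$-inert family with support in $t_1\asymp Z$
and $t_j\asymp X_j$ for $2\le j\le d$. Let $\phi=\phi_T$ be real and smooth near
the support of $w_T$, and assume that on this support
\begin{equation}\label{eq:hyp}
\partial_1^{a_1}\cdots\partial_d^{a_d}\phi
\ll_{a_1,\dots,a_d}\frac{Y}{Z^{a_1}X_2^{a_2}\cdots X_d^{a_d}}
\quad(a_1,\dots,a_d\ge0),
\qquad \phi''\gg\frac{Y}{Z^2},
\end{equation}
where $Y/X^2\ge R\ge1$. For each $(t_2,\dots,t_d)$, let $t_0\in\R$ be a zero of
$\phi'(\,\cdot\,,t_2,\dots,t_d)$, there being no other zero in the support.
Then for every $A>0$ there is an $X$-inert family $W_T$ such that
\begin{equation}\label{eq:main}
I=\int_{\R}w_T\,e^{i\phi}\,dt_1
=\frac{Z}{\sqrt Y}\,e^{i\phi(t_0,t_2,\dots,t_d)}\,W_T(t_2,\dots,t_d)
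+O_A(ZR^{-A}).
\end{equation}
\end{mt}

The uniqueness of $t_0$ appears in the statement in \cite{KPY} as a
parenthetical remark. It is automatic when $\phi''>0$ on an interval containing
$t_0$ and the $t_1$-support. A disconnected support could contain several
stationary points, each with its own main term, and Lemma \ref{lem:expansion}
below covers that case too. We assume nothing about the shape of the support,
and $t_0$ need not lie in it. If for some $(t_2,\dots,t_d)$ there is no $t_0$,
then \eqref{eq:main} holds there with $W_T=0$.

As in \cite{KPY}, the family $W_T$ comes from an expansion truncated at a point
depending on $A$. A remark at the end of Section \ref{sec:proof} shows that one
family can be made to serve for all $A$.

\section{An example}\label{sec:example}

This section only motivates the proof. Take $d=1$, $Z=1$ and
$\phi(t)=\frac12Y(t-t_0)^2$, and put $h=(1+i)/\sqrt Y$. For real $r$,
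\[
|e^{i\phi(t+hr)}|=e^{-\sqrt Y(t-t_0)r-r^2},
\]
which is at most $e^{-r^2}$ when $r$ has the sign of $t-t_0$. The operator
$\partial_r-h\partial_t$ kills every holomorphic function of $t+hr$. So if $w$
were a polynomial, both of the functions
\[
-h\int_0^{\pm\infty}w(t+hr)\,e^{i\phi(t+hr)}\,dr
\]
would be antiderivatives of $we^{i\phi}$.

For inert $w$, replace $w(t+hr)$ by
$P(t,r)=\sum_{n<N}w^{(n)}(t)(hr)^n/n!$. This is almost killed by the same
operator:
\[
(\partial_r-h\partial_t)P=-h^Nw^{(N)}(t)\frac{r^{N-1}}{(N-1)!}
\ll_N (X/\sqrt Y)^N|r|^{N-1}.
\]
To keep the error small we must take the sign $+$ for $t>t_0$ and the sign $-$
for $t<t_0$. The change of sign at $t_0$ leaves the term
\[
h\intR P(t_0,r)e^{-r^2}\,dr
=e^{\pi i/4}\sqrt{\frac{2\pi}{Y}}
\sum_{0\le 2m<N}\frac{w^{(2m)}(t_0)}{m!}\Big(\frac{i}{2Y}\Big)^m,
\]
which is the familiar expansion. This is in essence Erd\'elyi's computation.
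For a general phase we shall also replace $\phi(t+hr)$ by its quadratic Taylor
polynomial at $t$. The only effect is one extra term in the recursion that
defines $P$.

\section{Proof of the Main Theorem}\label{sec:proof}

Rescaling the variables divides $I$ by $Z$ and reduces us, by Example
\ref{ex:dilation}, to the case $Z=X_2=\dots=X_d=1$. Write $t=t_1$,
$u=(t_2,\dots,t_d)$ and $f=\phi/Y$. Let $S$ be the support of $w$, a compact set
of diameter $O(1)$. By \eqref{eq:hyp}, each derivative of $f$ is $O(1)$ on $S$,
and $f''\ge c$ on $S$ for a constant $c>0$. Put
\[
\Sigma=\{(t,u)\in S: f'(t,u)=0\}.
\]

By a \emph{weight} we mean an $X$-inert family supported in $S$. By Examples
\ref{ex:derivatives} and \ref{ex:products}, a weight remains a weight if we
apply $X^{-1}\partial_j$ to it, or multiply it by a derivative of $f$, by a
fixed real power of $f''$, or by a bounded number such as $1/X$.

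Following \cite{KPY}, we first construct the main term with $t$ as a free
variable, and substitute $t_0$ afterwards.

\begin{lemma}\label{lem:expansion}
For each integer $N\ge1$ there is a weight $F$ such that, for all $u$,
\[
I=\frac1{\sqrt Y}\sum_{t:\,(t,u)\in\Sigma}e^{i\phi(t,u)}F(t,u)
+O_N\big((X/\sqrt Y)^N\big).
\]
This holds whatever the number of stationary points.
\end{lemma}

\begin{lemma}\label{lem:restriction}
Suppose that $\Sigma$ has at most one point $(t_0,u)$ over each $u$. For a
weight $a$, put $a^*(u)=a(t_0,u)$ if there is such a point, and $a^*(u)=0$
otherwise. Then $a^*$ is $X$-inert.
\end{lemma}

Since $X/\sqrt Y\le R^{-1/2}$, the Main Theorem follows on taking
$N=\lceil 2A\rceil$ and $W_T=F^*$.

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
We omit $u$ from the notation. Put $h=(1+i)/\sqrt Y$, so that $h^2=2i/Y$. For
real $r$, define
\begin{align*}
E(t,r)&=\exp\Big(i\big(\phi(t)+\phi'(t)hr+\tfrac12\phi''(t)h^2r^2\big)\Big)\\
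&=\exp\big(i\phi(t)-(1-i)\sqrt Y f'(t)r-f''(t)r^2\big).
\end{align*}
Differentiating the first expression gives
\begin{equation}\label{eq:E}
(\partial_r-h\partial_t)E=-\tfrac i2\phi'''h^3r^2E=hf'''r^2E,
\end{equation}
and the second shows that
\begin{equation}\label{eq:gauss}
|E(t,r)|\le e^{-cr^2}\qquad\text{if $(t,u)\in S$ and $rf'(t)\ge0$.}
\end{equation}

Define polynomials in $r$ by
\[
p_0=w,\qquad
p_{n+1}(t,r)=\int_0^r\big(\partial_t-f'''(t)s^2\big)p_n(t,s)\,ds,\qquad
P=\sum_{n=0}^{N-1}h^np_n.
\]
By induction, $X^{-n}p_n$ has degree at most $3n$ and its coefficients are
weights. Since $|hX|\le\sqrt2$, the coefficients of $P$ are weights as well.
Also $P(t,0)=w(t)$. By \eqref{eq:E} and the recursion,
\[
(\partial_r-h\partial_t)(p_nE)=(\partial_rp_n-h\,\partial_rp_{n+1})E.
\]
Multiply by $h^n$ and sum. As $\partial_rp_0=0$, the sum telescopes to
\begin{equation}\label{eq:telescope}
(\partial_r-h\partial_t)(PE)=-h^N(\partial_rp_N)E.
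\end{equation}

Now put
\[
H_\pm(t)=\int_0^{\pm\infty}P(t,r)E(t,r)\,dr.
\]
These functions vanish off $S$. They are smooth, because near $S$ we have
$f''>c/2$, and the factor $e^{-f''r^2}$ allows differentiation under the
integral sign. Integrating \eqref{eq:telescope} in $r$ from $0$ to $\pm\infty$
gives
\begin{equation}\label{eq:antiderivative}
w(t)e^{i\phi(t)}=-hH_\pm'(t)+h^N\int_0^{\pm\infty}(\partial_rp_N)E\,dr.
\end{equation}
Choose the sign $+$ where $f'(t)\ge0$ and the sign $-$ elsewhere, and let $H$ be
the function equal to $H_\pm$ with this choice. Since
$\partial_rp_N\ll_N X^N(1+|r|)^{3N}$, the last term of
\eqref{eq:antiderivative} is then $O_N((X/\sqrt Y)^N)$ by \eqref{eq:gauss}. It
vanishes off $S$, so its integral over $t$ satisfies the same bound.

The function $H$ has compact support, and is smooth except at those $t$ with
$(t,u)\in\Sigma$. As $f''>0$ at these points, they are isolated, hence finite
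in number, and at each of them $H$ passes from $H_-$ on the left to $H_+$ on
the right. Integrating \eqref{eq:antiderivative} in $t$ therefore gives
\[
I=h\sum_{t:\,(t,u)\in\Sigma}\big(H_+(t)-H_-(t)\big)
+O_N\big((X/\sqrt Y)^N\big).
\]
On $\Sigma$ we have $E=e^{i\phi}e^{-f''r^2}$. So this is the required formula,
with
\begin{equation}\label{eq:F}
F=(1+i)\intR Pe^{-f''r^2}\,dr.
\end{equation}
Finally, $F$ is a weight, because the coefficients of $P$ are weights and
$\intR r^ke^{-f''r^2}dr$ is a constant multiple of $(f'')^{-(k+1)/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:restriction}]
We claim that for every weight $a$ the function $a^*$ is smooth, and that
\begin{equation}\label{eq:chain}
\partial_j(a^*)=(D_ja)^*,\qquad\text{where}\quad
D_ja=\partial_ja-\frac{\partial_jf'}{f''}\,a'\qquad(2\le j\le d).
\end{equation}
This suffices. Indeed, $X^{-1}D_j$ takes weights to weights, so iteration gives
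\[
\partial^\alpha(a^*)=(D^\alpha a)^*\ll_\alpha X^{|\alpha|},
\]
and $a^*$ is supported in the projection of $S$.

We check the claim near a given $u_0$. If the compact set $\Sigma$ has no point
over $u_0$, then it has none over nearby $u$, and $a^*$ and $(D_ja)^*$ vanish
there. Otherwise, by the implicit function theorem, the point over $u_0$ has an
open neighborhood $V$ in which the zeros of $f'$ form a smooth graph
$t=\tau(u)$, with $\partial_j\tau=-\partial_jf'/f''$. The compact set
$\Sigma\setminus V$ has no point over $u_0$, hence none over nearby $u$. For
such $u$ we get $a^*(u)=a(\tau(u),u)$ for every weight $a$, both sides being
zero if $(\tau(u),u)\notin S$. Thus $a^*$ is smooth near $u_0$, and
\eqref{eq:chain} is the chain rule.
\end{proof}

This completes the proof of the Main Theorem.

\medskip
{\bf Remarks.} (1) The polynomial $p_1=w'r-\frac13wf'''r^3$ is odd in $r$, so
\eqref{eq:F} gives the usual leading term
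\[
F=e^{\pi i/4}\sqrt{2\pi/f''}\;w+O_N(X^2/Y).
\]

(2) Borel's classical summation device makes $W_T$ independent of $A$. Put
$\delta=X/\sqrt Y\le1$. The weight \eqref{eq:F} has the form
$F_N=\sum_{n<N}\delta^nb_n$, where the weights $b_n$ do not depend on $N$.
Choose constants $B_n\ge1$ with $|\partial^\alpha b_n|\le B_nX^{|\alpha|}$ for
$|\alpha|\le n$. Let $F_\infty$ be the sum of those terms $\delta^nb_n$ for
which $\delta B_n\le2^{-n}$; for each $T$ this is a finite sum. If
$|\alpha|\le N$, the terms with $n>N$ contribute at most
\[
\sum_{n>N}\delta^{n-1}2^{-n}X^{|\alpha|}\le\delta^NX^{|\alpha|}
\]
to $|\partial^\alpha F_\infty|$. Hence $F_\infty$ is a weight. A term with $n<N$
is omitted only when $\delta\gg_N1$, so we also get
$F_\infty-F_N\ll_N\delta^N$. Therefore $W_T=F_\infty^*$ satisfies
\eqref{eq:main} for every $A$.

\end{document}
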